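# Plotkin bounds for traceability codes and cover-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barg and Kabatiansky asked in 2004 for which alphabet sizes $q$ there are $t$-traceability codes of positive rate. We give the complete answer: they exist if and only if $q\ge t^2-\lfloor t/2\rfloor$. The proof follows an idea of Alon, Gilboa and Gueron, replacing the worst-case condition by one on independent samples and optimizing over all distributions. As a second application of independent sampling, we improve the 1982 D'yachkov–Rykov bound on the rate of $r$-cover-free families for every $r\ge3$. Asymptotically, the bound drops from $2\log r/r^2$ to $0.691\log r/r^2$.

## 1. Results

Throughout, $\log=\log_2$, and $h$ is the binary entropy function.

### 1.1 Traceability codes

Let $C\subseteq[q]^n$. A word $w$ is a *descendant* of $P\subseteq C$ if in each coordinate it agrees with some member of $P$. The code $C$ is a *$t$-traceability code* if, whenever $|P|\le t$ and $w$ is a descendant of $P$, every codeword nearest to $w$ in Hamming distance belongs to $P$. This property passes to subcodes. Chor, Fiat and Naor [5] introduced these codes for traitor tracing.

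Let $M(n,q,t)$ be the largest size of such a code. The following was known.

* For $q\le t$, the size is bounded. For $q>t^2$, codes of large minimum distance give exponential size [5, 18].
* Barg and Kabatiansky [2] asked whether exponential size is possible for $t+1\le q\le t^2$.
* Kabatiansky [14] showed that it is for $(t,q)=(2,3)$.
* Blackburn, Etzion and Ng [3] showed that it is for $q\ge t^2-\lceil t/2\rceil+1$. They suggested that a Plotkin-type bound might exclude smaller alphabets.

A different question from [3], about fixed $n$ and growing $q$, was recently settled by Chen [4].

**Theorem 1.** *Let $t,q\ge2$.*

1. *If $q\ge t^2-\lfloor t/2\rfloor$, then $\liminf_{n\to\infty} \frac1n\log M(n,q,t)>0$.*
2. *If $q<t^2-\lfloor t/2\rfloor$, then $\lim_{n\to\infty} \frac1n\log M(n,q,t)=0$.*

Thus the smallest alphabet sizes for $t=2,3,4,5,6$ are $3,8,14,23,33$. Part 2 raises the lower bound on the alphabet size from $t+1$ to the exact value. Part 1 improves [3] by one for even $t\ge4$.

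The preprint [20] addresses the same question, and its title announces a positive answer. Theorem 1 rules out a positive answer for $q<t^2-\lfloor t/2\rfloor$. We have not examined the construction in [20], and we use nothing from it.

### 1.2 Cover-free families

A family of subsets of $[n]$ is *$r$-cover-free* if no member is contained in the union of at most $r$ others. Let $g_r(n)$ be its largest possible size, and put $R(r)=\limsup_n\frac1n\log g_r(n)$.

The best upper bound we know of is the recurrent bound $R(r)\le\overline R(r)$ of D'yachkov and Rykov [6]; see also [7]. It can be written as
$$\overline R(1)=1,\qquad \overline R(r)=\max_{0\le v\le1}\min\{f_r(v),\,(1-v)\overline R(r-1)\},$$
where $f_r(v)=h(v/r)-v\,h(1/r)$. It satisfies $\overline R(r)=(2+o(1))\log r/r^2$. The later proofs of Ruszinkó [17] and Füredi [10] give the constants 8 and 4. Random constructions give $R(r)=\Omega(1/r^2)$ [8]. The recent papers [11, 12] treat a different regime, namely the least $n$ with $g_r(n)>n$.

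Let $\sigma=\prod_{j\ge1}j^{2^{-j}}=1.66168\ldots$ be Somos's constant, so that $\sigma^2/4=0.6903\ldots$.

**Theorem 2.** *If $r\to\infty$ and $n/r^2\to\infty$, then*
$$\log g_r(n)\le\Big(\frac{\sigma^2}4+o(1)\Big)\frac{n\log r}{r^2}.$$
*In particular, $R(r)\le(\sigma^2/4+o(1))\log r/r^2$.*

**Theorem 3.** *$R(r)<\overline R(r)$ for every $r\ge3$.*

Theorem 1 settles its problem completely. Theorems 2 and 3 do not determine the order of $R(r)$, where a gap of order $\log r$ remains.

### 1.3 Method and credit

Alon, Gilboa and Gueron [1] replace the cover-free condition by a question about independent, identically distributed sets $S_0,\dots,S_r$, and ask which distribution is best. They connect the two problems by sampling and deletion. Section 2 carries out this plan for traceability.

Sections 3 and 4 use a second idea from [1]: independent sets overlap, and the standard counting bound ignores this overlap.

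We also use the following ideas from elsewhere.

* The conditioning step in Lemma 5 is the pinning, or correlation rounding, argument [15, 16].
* Single-letter criteria for positive rate are familiar from list decoding [19].
* Counting own subsets comes from [6, 8].
* Lemma 9 uses non-oblivious local search, as in the maximum-coverage algorithm of Filmus and Ward [9].
* Fixing a common subset and applying a Plotkin bound outside it is Johnson's method [13].

## 2. Proof of Theorem 1

### 2.1 The probabilistic variant

For symbols $z,y_1,\dots,y_t\in[q]$, define
$$f(z;y_1,\dots,y_t)=\max_{w\in\{y_1,\dots,y_t\}}\ \sum_{j=1}^t\big(\mathbf 1[w=z]-\mathbf 1[w=y_j]\big).\tag{1}$$
If $z$ occurs $k\ge1$ times among the $y_j$, then $f=t-k$. Otherwise $f=-\mu(y)$, where $\mu(y)$ is the least multiplicity of a symbol that occurs in $y=(y_1,\dots,y_t)$.

For a distribution $p$ on $[q]$, put
$$F(p)=\mathbb E\,f(X_0;X_1,\dots,X_t),$$
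where the $X_j$ are independent with law $p$. The function $F$ is continuous and vanishes at point masses. Let $u$ be the uniform distribution on $[q]$.

**Lemma 4.** *If $F(u)<0$, then $\liminf_n\frac1n\log M(n,q,t)>0$.*

*Proof.* Choose $N$ independent uniform words. Call an ordered tuple $(z,y^1,\dots,y^t)$ of these words, with distinct indices, *bad* if
$$\sum_{i=1}^n f(z_i;y_i^1,\dots,y_i^t)\ge0.$$
By Hoeffding's inequality, this has probability at most $e^{-cn}$, where $c=F(u)^2/(2t^2)$. Take $N=\lfloor(e^{cn}/2)^{1/t}\rfloor$. Some outcome has at most $N/2$ bad tuples. Delete one index from each of them.

At least $N/2$ words remain, which is more than $t$ for large $n$. They are distinct, since a tuple with $z=y^1$ is bad.

Let $w$ be a descendant of a set $P$ of at most $t$ remaining words, and let $z\notin P$ be another remaining word. Extend $P$ to a set $\{y^1,\dots,y^t\}$ of $t$ remaining words that avoids $z$. The resulting tuple is not bad. By (1), some $y^j$ agrees with $w$ in more coordinates than $z$ does. Hence $z$ is not a nearest codeword. ∎

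### 2.2 A Plotkin bound

**Lemma 5.** *Suppose $F(p)>0$ for every $p$ that is not a point mass. Then, for each $0<\delta\le1$, the size of a $t$-traceability code in $[q]^n$ with minimum distance at least $\delta n$ is bounded independently of $n$. Consequently, $\frac1n\log M(n,q,t)\to0$.*

*Proof.* Let $\gamma>0$ be the minimum of $F$ on the compact set $\{p:1-\|p\|_2^2\ge\delta/4\}$. Put $\eta=\gamma\delta/(4t)$ and $m=t(t+1)$. Choose an integer $L$ such that
$$2\sqrt{(t+1)\ln q/L}<\frac{\eta^2}{4t}.$$
Suppose that $C$ is such a code, and is so large that $|C|>2mq^L$ and $n\ge\log_q|C|>4t/\eta^2$.

*Step 1: find a subcode with weakly correlated coordinates.* Let $X$ be uniform on $C$. Independently, let $I_1,I_2,\dots$ be independent uniform elements of $[n]$. Put
$$W_k=(I_1,X_{I_1},\dots,I_k,X_{I_k}),\qquad H_k=\frac1n\sum_iH(X_i\mid W_k),$$
with entropy measured in nats. Then $0\le H_k\le\ln q$ and
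$$H_k-H_{k+1}=\frac1{n^2}\sum_{i,i'}I(X_i;X_{i'}\mid W_k).$$
For some $k<L$, this difference is at most $\ln q/L$.

Given $W_k$, the word $X$ is uniform on a subcode. That subcode has fewer than $m$ words with probability at most $mq^L/|C|<1/2$. By Markov's inequality, there is therefore a subcode $D$ with $|D|\ge m$ whose uniform random word $Y$ satisfies
$$\frac1{n^2}\sum_{i,i'}I(Y_i;Y_{i'})\le\frac{2\ln q}{L}.\tag{2}$$

Let $p_i$ be the law of $Y_i$. The expected relative distance between two independent copies of $Y$ is
$$\frac1n\sum_i(1-\|p_i\|_2^2)\ge\delta(1-1/m)\ge\delta/2.$$
So at least $\delta n/4$ coordinates satisfy $1-\|p_i\|_2^2\ge\delta/4$. Since $F\ge0$ everywhere,
$$\frac1n\sum_iF(p_i)\ge t\eta.\tag{3}$$

*Step 2: sample a coalition and an outsider.* Let $z,y^1,\dots,y^t$ be independent uniform words of $D$, and put $V_i=(z_i;y_i^1,\dots,y_i^t)$. For each $i$, choose $w_i$ uniformly among the symbols attaining the maximum in (1) for $V_i$, using fresh randomness. Then $w$ is a descendant of $\{y^1,\dots,y^t\}$. Put
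$$g_{ji}=\mathbf 1[w_i=z_i]-\mathbf 1[w_i=y_i^j],\qquad G_j=\frac1n\sum_i g_{ji}.$$
We have $\sum_jg_{ji}=f(V_i)$, and the construction is symmetric in $y^1,\dots,y^t$. Thus $\mathbb Eg_{ji}=F(p_i)/t$, and (3) gives $\mathbb EG_j\ge\eta$.

Since $|g_{ji}|\le1$, Pinsker's inequality gives, for $i\ne i'$,
$$|\operatorname{Cov}(g_{ji},g_{ji'})|\le\sqrt{2I(V_i;V_{i'})}=\sqrt{2(t+1)I(Y_i;Y_{i'})}.$$
By (2) and the concavity of the square root,
$$\operatorname{Var}G_j\le\frac1n+2\sqrt{(t+1)\ln q/L}<\frac{\eta^2}{2t}.$$
By Chebyshev's inequality, all the $G_j$ are positive with probability greater than $1/2$. The $t+1$ words are distinct with probability at least $1-\binom{t+1}2/m=1/2$. Hence both events occur in some outcome. In that outcome the outsider $z$ is strictly closer to $w$ than every $y^j$ is, which contradicts traceability. This proves the first assertion.

Finally, suppose $M(n,q,t)\ge2^{cn}$ for infinitely many $n$, where $c>0$. Choose $\delta>0$ so that Hamming balls of radius $\delta n$ have at most $2^{cn/2}$ elements. Greedy selection gives subcodes of minimum distance at least $\delta n$ and size at least $2^{cn/2}$. This contradicts the first assertion. ∎

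### 2.3 The uniform distribution decides the sign

**Lemma 6.** *Let $t\ge3$ and $q\ge t+1$. If $F(u)>0$, then $F(p)>0$ for every $p$ that is not a point mass.*

*Proof.* The multiplicities of the symbols in $(X_0,\dots,X_t)$ form a partition $\lambda$ of $t+1$. Let $P_p(\lambda)$ be its probability. Let $\omega(\lambda)$ be the sum of the $t+1$ values of $f$ obtained by letting each sample in turn play the role of $z$. By symmetry,
$$(t+1)F(p)=\sum_\lambda \omega(\lambda)P_p(\lambda).\tag{4}$$

We claim that $\omega(\lambda)\ge0$ unless $\lambda=\lambda_0:=(1,\dots,1)$. Each part of size $k\ge2$ contributes $k(t+1-k)\ge0$. Fix one such part, of size $k$. There are at most $t+1-k$ singleton parts. Each contributes at least $-k$, because the fixed part is still present among the other $t$ samples. This proves the claim.

Suppose first that the support of $p$ has between 2 and $t$ elements. Then $P_p(\lambda_0)=0$. The partition $(t-1,2)$ has positive probability, and its value of $\omega$ is $4(t-1)>0$. Hence $F(p)>0$.

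Now suppose that the support has at least $t+1$ elements. Pad each $\lambda$ with zeros to length $q$. The probability $P_p(\lambda)$ is a constant multiple of the symmetric mean
$$[\lambda](p)=\frac1{q!}\sum_{\pi\in S_q}\prod_{a=1}^qp_{\pi(a)}^{\lambda_a}.$$
Therefore $P_p(\lambda)=q^{t+1}[\lambda](p)\,P_u(\lambda)$. Every $\lambda$ majorizes $\lambda_0$, so Muirhead's inequality gives $[\lambda](p)\ge[\lambda_0](p)$.

Put $\theta=q^{t+1}[\lambda_0](p)>0$. Then $P_p(\lambda)\ge\theta P_u(\lambda)$ for every $\lambda$, with equality at $\lambda_0$. Since $\lambda_0$ is the only partition with a negative coefficient in (4), we get $F(p)\ge\theta F(u)>0$. ∎

### 2.4 The sign of $F(u)$

**Lemma 7.** *If $t\ge2$ and $q\ge t^2-\lfloor t/2\rfloor$, then $F(u)<0$. If $t\ge3$ and $q=t^2-\lfloor t/2\rfloor-1$, then $F(u)>0$.*

*Proof.* Put $d=q-1$. Let $1+\varepsilon$ be the expectation of $\mu(y)$ for uniform $y\in[d]^t$. Note that $\varepsilon>0$.

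The symbol $X_0$ occurs $t/q$ times on average among $X_1,\dots,X_t$, and it is absent with probability $(1-1/q)^t$. Hence
$$F(u)=t(1-1/q)-(1-1/q)^t(t+1+\varepsilon)=(1-1/q)^t(\Delta-\varepsilon),$$
where
$$\Delta=t(1+1/d)^{t-1}-(t+1)=(t+1)(e^{\xi}-1),$$
$$\xi=(t-1)\ln(1+1/d)-\ln(1+1/t).$$
We use the identity $\ln(1+1/x)=2\operatorname{artanh}\frac1{2x+1}$. Put $a=1/(2t+1)$ and $K=(t-1)(2t+1)$.

Suppose $q\ge t^2-\lfloor t/2\rfloor$. Then $2d+1\ge K$. By the convexity of artanh on $[0,1)$,
$$\xi\le2(t-1)\operatorname{artanh}\frac a{t-1}-2\operatorname{artanh}a\le0.$$
So $\Delta\le0<\varepsilon$, and $F(u)<0$.

Now suppose $t\ge3$ and $q=t^2-\lfloor t/2\rfloor-1$. Then $2d+1\le K-1$, so
$$(t-1)\ln(1+1/d)\ge\frac{2(t-1)}{K-1}\ge2a\Big(1+\frac1{2t^2}\Big).$$
The power series of artanh gives
$$\ln(1+1/t)\le2a\Big(1+\frac{a^2}{3(1-a^2)}\Big)\le2a\Big(1+\frac1{12t^2}\Big).$$
Consequently,
$$\Delta\ge(t+1)\xi>\frac5{12t^2}.\tag{5}$$

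It remains to show that $\varepsilon<\Delta$. The equalities among $y_1,\dots,y_t$ define a set partition $\pi$ of $[t]$, and only partitions without singletons contribute to $\varepsilon$. Each of these has probability at most $d^{|\pi|-t}\le d^{-\lceil t/2\rceil}$, and satisfies $\mu-1\le\prod_{B\in\pi}(|B|-1)!$. These products sum to $D_t$, the number of derangements of $[t]$. Thus
$$\varepsilon\le D_t\,d^{-\lceil t/2\rceil}.\tag{6}$$

For $t\ge7$, we have $d\ge t(t-1)$ and $D_t\le t!/2$. Hence $\varepsilon\le b_t/(2t^2)$, where $b_t=t^2\,t!\,(t(t-1))^{-t/2}$. Here $b_7<0.52$, and
$$\frac{b_{t+1}}{b_t}=\Big(\frac{t+1}t\Big)^{5/2}\Big(\frac{t-1}{t+1}\Big)^{t/2}<1.$$
So $\varepsilon<\Delta$ by (5).

The remaining cases are in the table. We compute $\varepsilon$ exactly for $t=3,4$ and use (6) for $t=5,6$.

| $t$ | $d$ | $\varepsilon$ | $\Delta$ |
|---|---|---|---|
| 3 | 6 | $2/6^2=1/18$ | $=1/12$ |
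| 4 | 12 | $(3\cdot11+3)/12^3=1/48$ | $>5/192$ |
| 5 | 21 | $\le44/21^3<0.005$ | $>1/60$ |
| 6 | 31 | $\le265/31^3<0.009$ | $>5/432$ |

In each case $\varepsilon<\Delta$. ∎

**Proof of Theorem 1.** Part 1 follows from Lemmas 7 and 4.

For $t\ge3$ and $q=t^2-\lfloor t/2\rfloor-1$, Part 2 follows from Lemmas 7, 6 and 5. It then holds for all smaller $q$, since $M(n,q,t)$ is nondecreasing in $q$.

Only $t=q=2$ remains. The coordinatewise majority of three distinct binary codewords is a descendant of each of their three pairs. A nearest codeword would have to belong to all three pairs, which is impossible. So $M(n,2,2)\le2$. ∎

## 3. Proof of Theorem 2

We use the overlap of independent samples in the following standard form.

**Lemma 8.** *If $N$ vectors in $[-1,1]^n$ have pairwise inner products at most $-1$, then $N\le n+1$.*

*Proof.* For independent uniform choices $Y,Y'$ among the vectors,
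$$0\le\|\mathbb EY\|_2^2=\mathbb E\langle Y,Y'\rangle\le n/N-(1-1/N).\qquad∎$$

Let $\sigma_c=\prod_{j\ge1}(c+j)^{2^{-j}}$ and $v_c=\sigma/\sigma_c$ for integers $c\ge0$. Since $\sigma_0=\sigma$ and $\sigma_{c-1}^2=c\,\sigma_c$, we have
$$1=v_0>v_1>\dots>0,\qquad c\,v_{c-1}^2=\sigma v_c\quad(c\ge1).\tag{7}$$

The next lemma turns an arbitrary set family into a family of vectors with small inner products.

**Lemma 9.** *Let $\mathcal F$ be a family of at least two subsets of $[n]$. Let $\ell\ge1$ and $\beta=\sigma/(2\ell)$. For each $A\in\mathcal F$, there are a set $U_A\subseteq A$ and a vector $y_A\in[-1,1]^n$ such that:*

1. *$A\setminus U_A$ is covered by at most $\ell$ other members of $\mathcal F$;*
2. *$y_A(i)=1-\beta$ for all $i\in U_A$;*
3. *$\langle y_A,y_B\rangle\le\beta^2n$ for all $B\in\mathcal F\setminus\{A\}$.*

*Proof.* Fix $A$. For $B_1,\dots,B_\ell\in\mathcal F\setminus\{A\}$, with repetitions allowed, let $c_i=|\{j:i\in B_j\}|$. Choose these sets to maximize
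$$\Psi=\sum_{i\in A}\ \sum_{0\le c<c_i}v_c^2.$$
Let $U_A=\{i\in A:c_i=0\}$. Define $x_A(i)=v_{c_i}$ for $i\in A$ and $x_A(i)=0$ otherwise. Put $y_A=x_A-\beta\mathbf 1$. Properties 1 and 2 are immediate.

Deleting $B_j$ decreases $\Psi$ by $\sum_{i\in A\cap B_j}v_{c_i-1}^2$. By (7), the average of this loss over $j$ is
$$\frac1\ell\sum_{i\in A:\,c_i\ge1}c_iv_{c_i-1}^2\le\frac\sigma\ell\|x_A\|_1=2\beta\|x_A\|_1.$$
Delete a set whose loss is at most this average, and insert any member $B\ne A$. Since $v_c$ is decreasing, the insertion increases $\Psi$ by at least $\sum_{i\in A\cap B}v_{c_i}^2$. Maximality of $\Psi$ therefore gives
$$\sum_{i\in A\cap B}x_A(i)^2\le2\beta\|x_A\|_1.$$
The same holds with $A$ and $B$ exchanged. Hence
$$\langle x_A,x_B\rangle\le\tfrac12\sum_{i\in A\cap B}\big(x_A(i)^2+x_B(i)^2\big)\le\beta\big(\|x_A\|_1+\|x_B\|_1\big).$$
Expanding $\langle x_A-\beta\mathbf 1,x_B-\beta\mathbf 1\rangle$ gives property 3. ∎

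An *own subset* of $A\in\mathcal F$ is a subset of $A$ that is contained in no other member. No set is an own subset of two different members.

**Proof of Theorem 2.** Let $\mathcal F$ be $r$-cover-free with $|\mathcal F|\ge2$. Apply Lemma 9 with $\ell=r-\lceil r/\log r\rceil$, and put
$$b=\Big\lfloor\frac n{4r^2}\Big\rfloor,\qquad m=(r-\ell)b,\qquad s=\Big\lceil\frac{\beta^2n+1}{(1-\beta)^2}\Big\rceil.$$
Then $s\sim\sigma^2n/(4r^2)$ and $m\sim n/(4r\log r)$. In particular, $s\le m\le n$ eventually.

*Members with $|U_A|\le m$.* Split $U_A$ into $r-\ell$ parts of size at most $b$. If every part were contained in another member, then $A$ would be covered by at most $r$ other members. So $A$ has an own subset of size at most $b$. The number of such members is at most
$$\sum_{j\le b}\binom nj\le2^{n\,h(1/(4r^2))}=2^{(1/2+o(1))n\log r/r^2}.$$

*Members with $|U_A|>m$.* Fix an $s$-set $S$. If $A\ne B$ and $S\subseteq U_A\cap U_B$, then
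$$\sum_{i\notin S}y_A(i)y_B(i)\le\beta^2n-s(1-\beta)^2\le-1.$$
By Lemma 8, at most $n+1$ members $A$ have $S\subseteq U_A$. By double counting, the number of members with $|U_A|>m$ is at most
$$(n+1)\binom ns\Big/\binom ms\le(n+1)\Big(\frac{en}m\Big)^s=2^{(\sigma^2/4+o(1))n\log r/r^2}.$$
Here we used $\log(n+1)=o(n\log r/r^2)$, which holds because $n/r^2\to\infty$.

Since $1/2<\sigma^2/4$, adding the two bounds proves the theorem. ∎

## 4. Proof of Theorem 3

For $k$-uniform families with $k/n\to v$, the own-subset bound of [6, 8] gives rate at most $f_r(v)$. We show that this rate is never attained when $r\ge3$ and $0<v<1$.

**Lemma 10.** *Let $r\ge3$ and $0<v<1$. Every sequence of $k$-uniform $r$-cover-free families $\mathcal F\subseteq2^{[n]}$, with $n\to\infty$ and $k/n\to v$, satisfies $\limsup\frac1n\log|\mathcal F|<f_r(v)$.*

*Proof.* Put $\varphi(x)=h(x)-v\,h(x/v)$. If $j/n\to x\in(0,v)$, then $\binom nj/\binom kj=2^{\varphi(x)n+o(n)}$. Also,
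$$\varphi'(x)=\log\frac{1-x}{v-x}>0.$$
Set $x_0=v/r$, so that $\varphi(x_0)=f_r(v)$. Put $\gamma=(v-x_0)^2/2$ and $\theta=1/(r-1)\in(0,1)$. Fix a small $\delta>0$, and let
$$s=\lfloor(x_0-\delta)n\rfloor,\qquad b=\lfloor\gamma n\rfloor.$$

Consider the pairs $(A,S)$ with $A\in\mathcal F$, $S\subseteq A$ and $|S|=s$. Call such a pair *good* if some member $B\ne A$ contains $S$ and satisfies $|(A\cap B)\setminus S|\ge b$.

Fix $S$, and consider the members $A\supseteq S$ for which $(A,S)$ is not good. Their vectors $\mathbf 1_{A\setminus S}-\frac{k-s}n\mathbf 1$ have pairwise inner products at most $b-(k-s)^2/n$, which is at most $-1$ for large $n$. By Lemma 8, at most $(n+1)\binom ns$ pairs in total are not good. So if fewer than half of the pairs are good, then
$$\tfrac1n\log|\mathcal F|\le\varphi(x_0-\delta)+o(1).\tag{8}$$

Now suppose that at least half of the pairs are good. For each good pair, fix a corresponding $B$ and a $b$-set $E\subseteq(A\cap B)\setminus S$. Put
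$$G=A\setminus(S\cup E),\qquad g=\lceil\theta|G|\rceil,\qquad j=\lfloor(\theta\gamma-\delta)n\rfloor,\qquad\tau=g+j.$$
The numbers $|G|$, $g$, $j$ and $\tau$ do not depend on the pair.

In every cover of $G$ by $r-1$ of its $g$-subsets, one of them is an own subset of $A$. Otherwise $B$ and at most $r-1$ further members would cover $A$. Applying a random permutation of $G$ to one such cover shows that at least a fraction $\theta$ of the $g$-subsets of $G$ are own subsets of $A$. They remain own subsets after any $j$ elements of $E$ are added.

Choose a uniform pair $(A,S)$, and then a uniform $\tau$-subset $T$ of $A\setminus S$. Given $A$, the set $T$ is a uniform $\tau$-subset of $A$. Therefore
$$\frac{\binom n\tau}{|\mathcal F|\binom k\tau}\ \ge\ \Pr(T\text{ is an own subset of }A)\ \ge\ \frac\theta2\cdot\frac{\binom{|G|}g\binom bj}{\binom{k-s}\tau}.$$
Since $\binom{k-s}\tau\theta^\tau(1-\theta)^{k-s-\tau}\le1$, the last ratio of binomial coefficients is at least
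$$\Pr\big(\mathrm{Bin}(|G|,\theta)=g\big)\,\Pr\big(\mathrm{Bin}(b,\theta)=j\big)=2^{-\gamma nD(\theta-\delta/\gamma\,\|\,\theta)-o(n)}\ge2^{-K\delta^2n-o(n)}.$$
Here $D$ is the binary relative entropy, and $K$ depends only on $r$ and $v$.

Finally, $\tau/n\to\theta(v-x_0+\delta)-\delta\le x_0-\delta/2$. Hence
$$\tfrac1n\log|\mathcal F|\le\varphi(x_0-\delta/2)+K\delta^2+o(1).\tag{9}$$
Because $\varphi'(x_0)>0$, for small $\delta$ the right sides of both (8) and (9) tend to limits strictly below $\varphi(x_0)$. ∎

**Proof of Theorem 3.** Take $r$-cover-free families whose rates tend to $R(r)$. Passing to the largest uniform subfamilies and then to a subsequence, we may assume that they are $k$-uniform with $k/n\to v$. Since $R(r)>0$ [8], we have $0<v<1$. Lemma 10 gives $R(r)<f_r(v)$.

Deleting one member together with its $k$ points leaves an $(r-1)$-cover-free family of $|\mathcal F|-1$ sets on $n-k$ points. Hence $R(r)\le(1-v)\overline R(r-1)$.

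For $v'$ slightly smaller than $v$, both $f_r(v')$ and $(1-v')\overline R(r-1)$ therefore exceed $R(r)$. Thus $\overline R(r)>R(r)$. ∎
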